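\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Possible gonality sequences]{On the possible gonality sequences of algebraic curves}
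\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences occur as the gonality sequence $(d_r)$ of a smooth complex projective curve, up to a factor $1+\varepsilon$ in the degree $d_r$ and a bounded factor in the dimension $r$. To this precision they are exactly the nondecreasing sequences which satisfy the slope inequalities and are asymptotic to $r$. Up to a factor $4$ in the degree, the genus can be prescribed as well. We also show that every curve satisfies $d_s/s \leq d_r/r$ for $s \geq 2r$, and that this range is optimal. The main tool is a Brill--Noether inequality for general branched covers with large systole.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve, by which we mean a smooth connected projective curve over $\CC$. For $r \geq 1$ let $d_r = d_r(X)$ be the least degree of a line bundle on $X$ with at least $r+1$ independent sections. The numbers $d_1 < d_2 < \cdots$ form the {\it gonality sequence} of $X$. It records the degrees and dimensions of all linear series on $X$, so a basic problem about special curves is to say which sequences occur.

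The sequence has been computed for particular classes, among them general curves, smooth plane curves and general curves of given gonality (see \cite{ln}, \cite{lm}, \cite{pf}, \cite{jr}). Lange and Martens \cite{lm} noticed that the known sequences usually satisfy the {\it slope inequalities}
$$
\frac{d_r}{r} \geq \frac{d_{r+1}}{r+1},
$$
and found several classes of exceptions. Further exceptions are studied in \cite{ba} and \cite{bb}, and Kato and Martens \cite{km} determined the genera in which there are none. For graphs, the possible first three terms are studied in \cite{fjko}. We know of no earlier description, even an approximate one, of the set of all gonality sequences of curves.

Our purpose is to give such a description. Call a sequence $(a_r)_{r \geq 1}$ of positive real numbers {\it admissible} if
$$
a_r \leq a_{r+1} \quad \mbox{and} \quad \frac{a_r}{r} \geq \frac{a_{r+1}}{r+1} \quad \mbox{for all } r, \qquad \lim_{r \ra \infty} \frac{a_r}{r} = 1,
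$$
and put $a_0 = 0$. The last condition is the one imposed by Riemann--Roch. We prove the following.
\begin{enumerate}
\item Every curve satisfies $d_s/s \leq d_r/r$ for $s \geq 2r$ (Theorem \ref{slope}). Consequently there is an admissible sequence with $d_r \leq a_r \leq d_{2r} \leq 2d_r$ for all $r$ (Corollary \ref{necessary}).
\item Conversely, for every $\varepsilon > 0$ there is an integer $C$ such that for {\it every} admissible sequence there is a curve with
$$
(1-\varepsilon)\, a_{\lfloor r/C \rfloor} \;\leq\; d_r \;\leq\; (1+\varepsilon)\, a_{Cr} \qquad \mbox{for all } r \geq 1
$$
(Theorem \ref{main}). This is the main result.
\item For every $g \geq 1$ and every admissible sequence with $a_g = 2g$ there is a curve of genus $g$ with $\frac14 a_r \leq d_r \leq 2a_r$ for $1 \leq r \leq g$ (Theorem \ref{genus}).
\end{enumerate}

Thus, to this precision, the slope inequalities hold on all curves and there are no further restrictions. For instance, $d_r$ can grow like $r^\alpha$ for any $\alpha \in [0,1]$, and it can follow a multiple of $\log r$ or $\log\log r$ with arbitrarily small relative error over an arbitrarily long range. The description is not exact: neither $\varepsilon$ nor $C$ can be omitted from (2) (Remark \ref{sharp}).

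The curves are towers of general branched covers. For (3) a dimension count for pencils is enough. For (2) one has to know precisely in which degree the new linear series of a cover appear, even when the base is very special and there are few branch points. Theorem \ref{bn} provides this. It says that sections which are independent over the base obey the Brill--Noether inequality up to a small error, provided the cover is general and has no short closed geodesics.

Notation and standard facts are collected in Section 2. We prove (1) in Section 3 and (3) in Section 4. In Section 5 we construct covers without short geodesics, and in Section 6 we prove the Brill--Noether inequality for them. Section 7 contains the proof of (2).

\section{Preliminaries}

We allow curves of any genus $g \geq 0$. A line bundle computing $d_r$ is generated and has exactly $r+1$ independent sections. Moreover
\begin{equation} \label{basic}
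r \leq d_r \leq g+r, \qquad d_r < d_{r+1}, \qquad d_{r+s} \leq d_r + d_s,
\end{equation}
and $d_r = g+r$ for $r \geq g$ (see \cite[Section 3]{lm}). If $X \ra Y$ has degree $n$, then $d_r(X) \leq n\, d_r(Y)$.

For a nonzero vector bundle $E$ on a curve, $\mu_{\max}(E)$ and $\mu_{\min}(E)$ denote the extreme slopes of its Harder--Narasimhan filtration. In characteristic zero semistability is preserved by tensor products and finite pull-backs. Hence
\begin{equation} \label{slopes}
\mu_{\max}(E \otimes F^*) = \mu_{\max}(E) - \mu_{\min}(F), \qquad
\mu_{\max}(\pi_*E) \leq \frac{\mu_{\max}(E)}{\deg \pi}
\end{equation}
for any finite morphism $\pi$ of curves. If $\mu \geq 0$ and $\mu_{\max}(E) \leq \mu$, no nonzero section vanishes at $\lfloor \mu \rfloor + 1$ points, so
\begin{equation} \label{trivial}
h^0(E) \leq (\mu+1) \rk E.
\end{equation}

We call a cover $\pi: X \ra Y$ of degree $n \geq 2$ {\it simple} if every fibre has at least $n-1$ points and there is no field strictly between $\CC(Y)$ and $\CC(X)$. If $X$ and $Y$ have genera $g$ and $h$, the number of branch points is
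$$
B = 2g-2-n(2h-2).
$$
Simple covers of a given $Y$ exist for all even $B \geq 2n-2$. Indeed, take trivial monodromy along the handles, and branch cycles $(12),(12),\ldots,(1n),(1n)$ followed by further pairs of equal transpositions.

For fixed $Y$, $n$ and $B$ the simple covers form a smooth Hurwitz space, on which the branch points are local coordinates and which carries a family of covers \'etale locally. A {\it very general} simple cover is one outside a suitable countable union of nowhere dense closed subvarieties. Such covers are dense in the classical topology. The base $Y$ is always fixed and may be arbitrarily special.

\section{The slope inequality}

We first show that a failure of the slope inequality is always made up for by the time the dimension has doubled.

\begin{theorem} \label{slope}
For every curve and all $s > r \geq 1$,
$$
d_s \leq \max\Bigl\{2, \frac{s}{r}\Bigr\}\, d_r.
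$$
For no pair $(r,s)$ can the factor be replaced by a smaller one.
\end{theorem}

\begin{proof}
For $r=1$ or $s \leq 2r$ the inequality follows from \eqref{basic}. Let $r \geq 2$ and $s > 2r$. A series computing $d_r$ maps $X$ onto a nondegenerate curve of some degree $e \geq r$ in $\PP^r$. Let $Y$ be its normalization and $L$ the hyperplane bundle on $Y$. It suffices to show $d_s(Y) \leq se/r$.

If $e < 2r$, then $L$ is nonspecial by Clifford's theorem. So $Y$ has genus at most $e-r$, and $d_s(Y) \leq s+e-r \leq se/r$.

If $e \geq 2r$, we use Castelnuovo's estimate \cite[III, \S 2]{acgh},
\begin{equation} \label{cast}
h^0(L^m) - h^0(L^{m-1}) \geq \min\{e,\; m(r-1)+1\}.
\end{equation}
The right side is $2r-1$ for $m=2$ and at least $2r$ for $m \geq 3$. Hence $h^0(L^m) \geq (2m-1)r \geq (m+1)r$ for $m \geq 2$. With $m = \lfloor s/r \rfloor$ this gives $d_s(Y) \leq me \leq se/r$.

Hyperelliptic curves of genus at least $s$ have $d_s/d_r = s/r$. It remains to find, for $r \geq 2$, curves with $d_{r+1}/d_r$ close to $2$. As in \cite[Section 5]{lm}, take a K3-surface with Picard group $\ZZ H$, $H^2 = 2r-2$, and a smooth curve $X \in |nH|$, $n > 8$. Then $h^0(H|_X) = r+1$, so $d_r \leq nH^2$ and $d_{r+1} \leq 2nH^2 < X^2/4$. By Reider's theorem (\cite{re}, in the form used in \cite[Lemma 5.1]{lm}), a base point free divisor on $X$ of degree $d < X^2/4$ is contained in a divisor of $|kH|$ for some $k$ with $0 < k < n/2$ and $k(n-k)H^2 \leq d$. For a divisor computing $d_{r+1}$ we must have $k \geq 2$. Thus $d_{r+1}/d_r \geq 2(n-2)/n$.
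\end{proof}

\begin{cor} \label{necessary}
For every curve of genus $g$ there is an admissible sequence with $d_r \leq a_r \leq d_{2r} \leq 2d_r$ for all $r$, and $a_r = g+r$ for $r \geq g$.
\end{cor}

\begin{proof}
Put $a_r = r \sup_{s \geq r} d_s/s$. By Theorem \ref{slope} the supremum is attained at some $s \leq 2r$, so $d_r \leq a_r \leq d_{2r}$. Clearly $a_r/r$ is nonincreasing and $a_r = g+r$ for $r \geq g$. Finally $a_r = \max\{d_r, \frac{r}{r+1}a_{r+1}\} \leq a_{r+1}$.
\end{proof}

\section{Curves of given genus}

The following lemma is proved by the dimension count of Arbarello and Cornalba \cite{ac}, carried out over an arbitrary base.

\begin{lem} \label{pencil}
Let $\pi: X \ra Y$ be a very general simple cover of genus $g$ with $B$ branch points. If $L$ is a generated line bundle on $X$ with
$$
\deg L < \tfrac12 \min\{B,g\} + 1,
$$
then $L = \pi^*L'$ and $H^0(L) = \pi^*H^0(L')$ for a generated line bundle $L'$ on $Y$.
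\end{lem}

\begin{proof}
We must show that $e \geq \frac12\min\{B,g\}+1$ if $e$ is the degree of a function $f \in \CC(X) \setminus \CC(Y)$. Since $\pi$ is very general, pairs $(\pi,f)$ with this $e$ dominate a component of the Hurwitz space. As $\pi$ is simple, the map $(\pi,f): X \ra Y \times \PP^1$ is birational onto its image, and the image determines $(X,\pi,f)$ up to isomorphism. Composing with automorphisms of $\PP^1$ we therefore obtain a family of such maps, with smooth base of dimension $B+3$, whose map to the Hilbert scheme of $Y \times \PP^1$ is generically finite.

At a general point of the base this map is an immersion. So the tangent space there injects into $H^0(N)$, where $N$ is the normal sheaf of $(\pi,f)$ modulo torsion. The line bundle $N$ has degree at most $B+2e$. If it is special, Clifford's theorem gives $B+3 \leq \frac{B}{2}+e+1$. If not, $B+3 \leq B+2e+1-g$. In both cases the assertion follows.
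\end{proof}

\begin{theorem} \label{genus}
Let $g \geq 1$ and let $0 < a_1 \leq \cdots \leq a_g = 2g$ be real numbers such that $a_r/r$ is nonincreasing. Then there is a curve of genus $g$ with
$$
\tfrac14\, a_r \leq d_r \leq 2\, a_r \qquad \mbox{for } 1 \leq r \leq g.
$$
\end{theorem}

\begin{proof}
Put $t_i = g/2^i$ and choose $m \geq 1$ with $2t_m < a_1$. For $1 \leq i \leq m$ let $r_i$ be the least $r$ with $a_r > 2t_i$, and let $\sigma_i$ be the largest power of $2$ not exceeding $a_{r_i}/r_i$. Put $\sigma_0 = 1$. Since $a_r/r \geq 2$, we have $\sigma_0 < \sigma_1 \leq \cdots \leq \sigma_m$.

We define curves $X_i$ of genus at most $t_i/\sigma_i$ by descending induction, starting from $X_m = \PP^1$. If $\sigma_i = \sigma_{i+1}$, put $X_i = X_{i+1}$. Otherwise let $X_i$ be a very general simple cover of $X_{i+1}$ of degree $n = \sigma_{i+1}/\sigma_i$ and genus $g_i = \lfloor t_i/\sigma_i \rfloor$. If $h$ is the genus of $X_{i+1}$, then $g_i \geq 2nh$, hence $B \geq g_i + 2n-2$. So this cover exists. The curve $X = X_0$ has genus $g$.

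Fix $r$ and write $\delta_i = \sigma_i\, d_r(X_i)$. By \eqref{basic} and Lemma \ref{pencil},
$$
\sigma_i r \leq \delta_i \leq t_i + \sigma_i r, \qquad
\min\{\delta_{i+1}, t_i/2\} \leq \delta_i \leq \delta_{i+1}.
$$
Choose $i < m$ with $t_i < a_r \leq 2t_i$. Then $r \geq r_{i+1}$, so $\sigma_{i+1} r \geq a_r/2$. Also $r < r_i$ or $i=0$, so $\sigma_i r \leq a_r$. Therefore
$$
\frac{a_r}{4} \leq \min\Bigl\{\sigma_{i+1} r, \frac{t_i}{2}\Bigr\} \leq \delta_0 \leq t_i + \sigma_i r \leq 2a_r. \qedhere
$$
\end{proof}

\begin{ex}
For every $g \geq 1$ and every $\alpha \in [0,1]$ there is a curve of genus $g$ with $\frac12 g^{1-\alpha}r^{\alpha} \leq d_r \leq 4 g^{1-\alpha}r^{\alpha}$ for $1 \leq r \leq g$.
\end{ex}

\section{Covers with large systole}

A curve $X$ of genus $g \geq 2$ carries a conformal metric of curvature $-1$ and area $4\pi(g-1)$. Its {\it systole} $\sys X$ is the length of a shortest closed geodesic. It varies continuously in families. For $R > 0$ put
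$$
\delta(R) = \frac{1}{2\log\cosh(R/4)},
$$
which tends to $0$ as $R \ra \infty$. The next lemma is a mean value estimate of the kind used for limit multiplicities by DeGeorge and Wallach \cite{dw}.

\begin{lem} \label{bergman}
If $\sys X > R$ and $\mu_{\max}(E) \leq g-1$, then
$$
h^0(E) \leq \delta(R)\,(g-1)\rk E.
$$
\end{lem}

\begin{proof}
Filtering $E$, we may assume that it is stable of slope $w(g-1)$ with $w \leq 1$. By the theorem of Narasimhan and Seshadri (see \cite{do}), $E$ has a hermitian metric of constant central curvature. Uniformize $X$ by the unit disc so that $0$ maps to a given point $x$. The pulled back metric divided by $(1-|z|^2)^w$ is flat. So a section $s$ of $E$ becomes a vector valued holomorphic function $F$ with $|s|^2 = |F|^2(1-|z|^2)^w$. The disc $|z| < \tanh(R/4)$ embeds into $X$. Since $|F|^2$ is subharmonic and $w \leq 1$,
$$
\|s\|^2_{L^2} \geq |F(0)|^2 \int_{|z| < \tanh(R/4)} \frac{4\,dx\,dy}{1-|z|^2} = \frac{4\pi}{\delta(R)}\,|s(x)|^2.
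$$
Evaluation at $x$ has rank at most $\rk E$. Hence an orthonormal basis $(s_i)$ of $H^0(E)$ satisfies $\sum |s_i(x)|^2 \leq \delta(R)\rk E/4\pi$. Now integrate over $X$.
\end{proof}

We need covers with large systole whose genus can be roughly prescribed, and whose degree can be bounded independently of the base. We use the relation between equilateral triangulations and covers of $\PP^1$ with three branch points \cite{vs}, together with a quasiconformal correction in the spirit of \cite{bi}.

\begin{prop} \label{covers}
For every $\eta > 0$ there are $c \in (0,1)$ and $R_0 > 0$, and for every $R \geq R_0$ there is an integer $n_0 \geq 2$, with the following property. Let $Y$ be a curve of genus $h \geq 2$ with $\sys Y > R$, and let $b \geq \eta$. Then there is $\beta \in [cb,b]$ such that for every positive multiple $n$ of $n_0$ there is a simple cover $X \ra Y$ of degree $n$ and genus $g$ with
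$$
g-1 = (1+\beta)\,n\,(h-1) \quad \mbox{and} \quad \sys X > R.
$$
The cover can be chosen very general.
\end{prop}

It will be important that $c$ does not depend on $R$ and that $\beta$ does not depend on $n$.

\begin{proof}
{\it Step 1: a triangulation.} Define $\ell \leq \ell_0$ by $2\sinh^2(\ell/4) = 1/b$ and $2\sinh^2(\ell_0/4) = 1/\eta$. Put $R_0 = 2\ell_0$ and $c = 1/(8\cosh^2(\ell_0/4))$. Let $P \subset Y$ be a maximal set of points with mutual distances at least $\ell$. The discs of radius $\ell/2$ about these points are embedded and disjoint, and those of radius $\ell$ cover $Y$. A hyperbolic disc of radius $u$ has area $4\pi\sinh^2(u/2)$, so
\begin{equation} \label{net}
4cb \leq \frac{1}{\sinh^2(\ell/2)} \leq \frac{|P|}{h-1} \leq \frac{1}{\sinh^2(\ell/4)} = 2b.
\end{equation}

The cells of the Delaunay decomposition with vertex set $P$ lift to convex polygons inscribed in circles of radius at most $\ell$. Cutting them along diagonals we obtain a triangulation of $Y$ with sides at least $\ell$ and circumradii at most $\ell$. After scaling by $1/\ell$, all such triangles belong to one compact family of nondegenerate triangles in planes of curvature between $-\ell_0^2$ and $0$. So the valences of the vertices are bounded in terms of $\eta$. Moreover each scaled triangle admits a uniformly bilipschitz map onto a euclidean equilateral triangle of side $1$ which is proportional to arc length on every side. These maps glue to a $K$-quasiconformal homeomorphism from $Y$ onto a Riemann surface $Y'$ made of equilateral triangles, where $K$ depends only on $\eta$.

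The barycentric subdivision defines a holomorphic map $q: Y' \ra \PP^1$ branched only over $0,1,\infty$. The points over $0$ are the centres of the triangles and have ramification index $3$. The points over $1$ are the midpoints of the edges and have index $2$. The points over $\infty$ are the vertices, and their index is the valence. Thus $Y' \setminus P = \Lambda \backslash \HH$ for a subgroup $\Lambda \subset \PSL_2(\ZZ)$, and the triangulation lifts to the Farey tessellation.

{\it Step 2: the cover.} Let $p \geq 7$ be a prime exceeding the bound for the valences, and let $\Delta$ be the triangle group of type $(2,3,p)$. It is the quotient of $\PSL_2(\ZZ)$ by the normal closure of $z \mapsto z+p$. Identify $\Delta \backslash \HH$ with $\PP^1$ so that the points of order $3,2,p$ lie over $0,1,\infty$. The points of order $p$ are the vertices of a tessellation of $\HH$ by equilateral triangles with angles $2\pi/p$. We take $p$ so large that their mutual distances exceed $2KR$.

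The group $\Delta$ is residually finite and has only finitely many conjugacy classes of bounded translation length. So it has a torsion free subgroup $\Gamma_0$ of finite index $n_0$ with $\sys(\Gamma_0\backslash\HH) > 2KR$. Since $\Gamma_0$ surjects onto $\ZZ$, it has a subgroup $\Gamma$ of index $n/n_0$. Put $Z = \Gamma\backslash\HH$ and let $X'$ be the normalization of $Y' \times_{\PP^1} Z$. Comparing ramification indices, we see that $X' \ra Y'$ is a cover of degree $n$ which is unramified outside $P$ and has all indices equal to $p$ over $P$. Likewise $X' \ra Z$ is branched only at points over $\infty$.

The monodromy of $X' \ra Y'$ is the action of $\Lambda$ on the cosets of $\Gamma$ in $\Delta$. The cusps $\infty$ and $0$ give local monodromies $z \mapsto z+v$ and $z \mapsto z/(v'z+1)$, where $v$ and $v'$ are valences. As $v$ and $v'$ are prime to $p$, these generate the same subgroup of $\Delta$ as $z \mapsto z+1$ and $z \mapsto z/(z+1)$, which is all of $\Delta$. So the local monodromies generate a transitive group. It follows that $X'$ is connected and that $X' \ra Y'$ factors through no nontrivial \'etale cover of $Y'$. In other words, it is surjective on fundamental groups. By the Hurwitz formula the genus is as stated, with
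$$
\beta = \Bigl(1-\frac1p\Bigr)\frac{|P|}{2(h-1)},
$$
and $cb \leq \beta \leq b$ by \eqref{net}.

{\it Step 3: the systole.} By the Schwarz--Pick lemma a loop of length at most $KR$ in $X'$ maps into a disc of radius $KR$ in $Z$. This disc is embedded and contains at most one branch point, so its preimage is a disjoint union of discs. Hence the loop is contractible, and $\sys X' > KR$. Let $X \ra Y$ be the same topological cover with the complex structure pulled back from $Y$. Then $X$ and $X'$ are $K$-quasiconformally equivalent. Such an equivalence changes the lengths of closed geodesics by a factor at most $K$ \cite[Lemma 3.1]{wo}, so $\sys X > R$.

Finally, split the ramification points into simple ones with distinct images. This is an arbitrarily small deformation, so it preserves the inequality $\sys X > R$ and the surjectivity on fundamental groups. A proper intermediate cover of $Y$ would now have to be \'etale, hence trivial. Thus the cover is simple, and a further small deformation makes it very general.
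\end{proof}

\section{A Brill--Noether inequality for covers}

If $\pi: X \ra Y$ is a cover and $E$ a bundle on $X$, the rational sections of $E$ form a vector space over $\CC(Y)$.

\begin{theorem} \label{bn}
For every $\gamma > 0$ and every integer $\rho \geq 1$, all sufficiently large $R$ have the following property. Let $Y$ be any curve, and let $\pi: X \ra Y$ be a very general simple cover of genus $g \geq 2$ with $\sys X > R$ and $B \geq \gamma(g-1)$. If a vector bundle $E$ on $X$ has $v \leq \rho$ global sections which are linearly independent over $\CC(Y)$, then
\begin{equation} \label{eqbn}
v\,\bigl((1-\gamma)(g-1) - \mu_{\max}(E)\bigr) \leq (g-1)\rk E.
\end{equation}
\end{theorem}

For a $g^r_d$ this is, up to the error $\gamma$, the inequality $(r+1)(g-d+r) \leq g$. The idea of the proof is to move the branch points while keeping the map defined by the sections fixed at many points, much as in Mori theory. Lemma \ref{bergman} then forces the directions of motion to form a bundle of slope about $g$. The higher fundamental forms along these directions (compare \cite{gh}) turn this into a bound for $v$.

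\begin{proof}
Put $D = \rho^2$ and $\lambda = (1-\gamma)(g-1)$. Let $R$ be so large that $\delta = \delta(R)$ satisfies $3\delta D^3 < \gamma$. Replacing $E$ by the subsheaf generated by the given sections, we may assume that $E$ is a quotient of $V \otimes \cO_X$, where $\dim V = v$. It then corresponds to a morphism $f$ from $X$ to a Grassmannian $G$ of dimension at most $D$.

Such morphisms form countably many families, in which independence over $\CC(Y)$ and the value of $\mu_{\max}(E)$ are constructible conditions. Suppose the theorem is false. Then there are an irreducible variety $T$, \'etale over the Hurwitz space, a family $\cX \ra T$ with fibres $X_t$, and morphisms
$$
\pi: \cX \ra Y, \qquad f: \cX \ra G,
$$
such that every fibre is a counterexample to \eqref{eqbn}. Moreover $\sys X_t > R$ on a nonempty subset of $T$ which is open in the classical topology.

A tangent vector $\xi$ to $T$ at $t$ has a unique lift $\tilde\xi$ to a meromorphic vector field along $X_t$ with $d\pi(\tilde\xi) = 0$. Near a ramification point $x$ we can write $\pi = z^2 + b_x(t)$ in suitable coordinates, and then
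\begin{equation} \label{lift}
\tilde\xi = \xi - \frac{db_x(\xi)}{2z}\,\frac{\partial}{\partial z}.
\end{equation}
Elsewhere $\tilde\xi$ is holomorphic. The $B$ linear forms $db_x$ are a basis of the cotangent space of $T$ at $t$.

\smallskip
{\it Step 1: a subfamily.} Let $\cX^m$ be the $m$-fold fibre product of $\cX$ over $T$. For a general point $(t,x_1,\ldots,x_m)$ of $\cX^m$ put
$$
U_m = \{\xi \;|\; df(\tilde\xi) \mbox{ vanishes at } x_1,\ldots,x_m\}.
$$
Let $N_m$ be the $\CC(X_t)$-span of the rational sections $df(\tilde\xi)$, $\xi \in U_m$, of $f^*T_G$. Its dimension $j_m$ satisfies $D \geq j_0 \geq j_1 \geq \cdots \geq 0$. Put $\kappa = \lceil \delta D(g-1) \rceil$. There is an $m \leq D\kappa$ with $j_m = j_{m+\kappa}$. Fix it, and write $U = U_m$ and $N = N_m$. Then, at all points of a dense open subset of $\cX^m$,
\begin{equation} \label{star}
\mbox{the image of $U$ in any nonzero quotient of $N$ has $\CC$-dimension $> \kappa$.}
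\end{equation}
Indeed, in a space of rational sections of dimension at most $\kappa$, only $0$ vanishes at $\kappa$ general points. If \eqref{star} failed, $N_{m+\kappa}$ would therefore map to zero in the quotient, giving $j_{m+\kappa} < j_m$.

Lemma \ref{bergman} for the trivial bundle gives $\delta(g-1) \geq 1$. Hence
\begin{equation} \label{codim}
\codim U \leq mD \leq D^2\kappa \leq 2\delta D^3(g-1) < B,
\end{equation}
and in particular $U \neq 0$.

Let $T'$ be the component of the fibre of $\cX^m \ra (Y \times G)^m$ through a general point with $\sys X_t > R$. By generic smoothness, after shrinking, $T'$ is smooth and its tangent spaces map isomorphically onto the spaces $U$. Let $\cX' \ra T'$ be the induced family.

\smallskip
{\it Step 2: fundamental forms.} On $\cX'$ put $S_{-1} = V \otimes \cO$ and let $S_0$ be the kernel of $V \otimes \cO \ra E$. For $i \geq 0$ let $S_{i+1}$ consist of the sections of $S_i$ whose derivatives along all vector fields in $\ker d\pi$ lie again in $S_i$. Generically this is the kernel of an $\cO$-linear map, and we take the saturated subsheaf. The chain $S_0 \supset S_1 \supset \cdots$ becomes stationary at some $S_\infty$. A torsion free sheaf is locally free outside codimension $2$, so after shrinking $T'$ all $S_i$ are subbundles.

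From now on $X$ is the fibre over a general point of $T'$ with $\sys X > R$. Let $Q_i$ be the restriction of $S_{i-1}/S_i$ to $X$, so that $Q_0 = E$. For $\xi \in U$, differentiation along $\tilde\xi$ takes $S_i$ into $S_{i-1}$. It thus induces a meromorphic section $\theta_\xi$ of
$$
\mathcal H = \bigoplus_{i \geq 0} \mathcal{H}om(Q_{i+1},Q_i).
$$
By \eqref{lift}, $\theta_\xi$ has at most simple poles, located at the ramification points. Its polar part at $x$ is $db_x(\xi)$ times a vector independent of $\xi$. Let $\cN \subset \mathcal H$ be the subbundle generically spanned by the $\theta_\xi$. By the definition of $S_{i+1}$, the natural maps
\begin{equation} \label{higgs}
Q_{i+1} \ra Q_i \otimes \cN^* \qquad (i \geq 0)
\end{equation}
are injective as maps of sheaves.

The component of $\theta_\xi$ with $i=0$ is $df(\tilde\xi)$. So projection to this component maps the generic fibre of $\cN$ onto $N$. We claim that it is an isomorphism. Near a general point of $\cX'$, the map $(\pi,f)$ is a submersion onto a submanifold $W \subset Y \times G$, and $\ker d\pi$ surjects onto the relative tangent bundle of $W \ra Y$. The bundle $S_0$ is pulled back from $W$, and by induction so is every $S_i$. Thus a tangent vector killed by $d\pi$ and $df$ induces the zero element of $\mathcal H$. This proves the claim. In particular \eqref{star} applies to quotients of $\cN$.

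\smallskip
{\it Step 3: if $\cN \neq 0$, then $\mu_{\min}(\cN) \geq \lambda$.} Let $F$ be a nonzero quotient bundle of $\cN$. Its rank is at most $D$. Let $F' \supset F$ be the sheaf of rational sections generated by $F$ and the images of the $\theta_\xi$. By the description of the polar parts, $F'/F$ has length $1$ at each of a certain number $k$ of ramification points and is zero elsewhere. The map $U \ra H^0(F'/F) = \CC^k$ is given by the corresponding forms $db_x$, up to nonzero factors. Hence
$$
h^0(F') \geq k - \codim U.
$$
By \eqref{star}, the semistable quotient of $F'$ of minimal slope has more than $\delta D(g-1)$ independent sections. Lemma \ref{bergman} therefore gives $\mu_{\min}(F') > g-1$. The same lemma, applied to $K_X \otimes F'^*$, now gives $h^1(F') \leq \delta D(g-1)$. Using \eqref{codim} we obtain
$$
\chi(F) = \chi(F') - k \geq -\codim U - \delta D(g-1) > -\gamma(g-1).
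$$
So the slope $g-1+\chi(F)/\rk F$ of $F$ is at least $\lambda$.

\smallskip
{\it Step 4: $S_\infty = 0$.} The bundle $S_\infty$ is preserved by differentiation along $\ker d\pi$. So the map from $\cX'$ to the product of $Y$ and a Grassmannian given by $\pi$ and $S_\infty$ has one-dimensional image. Let $Z$ be the normalization of the closure of this image. Every cover $X_t \ra Y$, $t \in T'$, factors through $Z$. Since these covers are simple, either $Z = Y$ or all of them are isomorphic to $Z \ra Y$. In the second case the branch points would be constant on $T'$, contrary to $U \neq 0$.

So $S_\infty$ is the pull-back of a subbundle of $V \otimes \cO_Y$, which maps to zero in $\pi_*E$. But $V \otimes \cO_Y \ra \pi_*E$ is injective, because the sections are independent over $\CC(Y)$. Hence $S_\infty = 0$.

\smallskip
{\it Step 5: conclusion.} Put $\mu = \mu_{\max}(E)$. Since $E$ is generated and \eqref{eqbn} fails, $0 \leq \mu < \lambda$. By \eqref{higgs}, \eqref{slopes} and Step 3, every nonzero $Q_i$ with $i \geq 1$ has slope at most $\mu - \lambda$. By Step 4 the $Q_i$ are the successive quotients of a filtration of $V \otimes \cO_X$. Therefore
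$$
0 = \sum_i \deg Q_i \leq \mu \rk E + (v - \rk E)(\mu - \lambda) = \lambda \rk E - v(\lambda - \mu).
$$
This implies \eqref{eqbn}, a contradiction.
\end{proof}

\section{Prescribing the gonality sequence}

\begin{theorem} \label{main}
For every $\varepsilon \in (0,1)$ there is a positive integer $C$ such that for every admissible sequence $(a_r)$ there is a curve $X$ with
$$
(1-\varepsilon)\, a_{\lfloor r/C \rfloor} \leq d_r(X) \leq (1+\varepsilon)\, a_{Cr} \qquad \mbox{for all } r \geq 1.
$$
\end{theorem}

\begin{proof}
{\it Step 1: the constants.} We choose the following in order. Put $\eta = \varepsilon/5$, take $c$ and $R_0$ from Proposition \ref{covers}, and put $\gamma = c\eta/(1+c\eta) < \eta$. Choose positive integers $w$, $m$, $\rho$ with
$$
c(1+c\eta)^{w-1} > 1, \qquad (1+c\eta)^m \geq 1/\gamma, \qquad \rho > \eta^{-m}.
$$
Take $R \geq R_0$ such that Theorem \ref{bn} holds for $\gamma$ and $\rho$. Take $n_0$ from Proposition \ref{covers} and put $M = n_0^w$. Fix a curve $X_0$ of some genus $g_0 \geq 2$ with $\sys X_0 > R$, for instance the curve $\Gamma_0 \backslash \HH$ of Section 5. Finally let
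$$
C \geq \max\{4M/\varepsilon,\; 2\rho M^2 g_0\}.
$$
All these choices depend only on $\varepsilon$.

Extend the given sequence by linear interpolation to a function $a$ on $[0,\infty)$. Then $a(x)$ is nondecreasing and $a(x)/x$ is nonincreasing. For $e > 0$ put
$$
x(e) = \max\{x \;|\; a(x) \leq e\}, \qquad \tau(e) = e/x(e).
$$
The function $\tau$ is nonincreasing, equals $a_1$ near $0$ and tends to $1$ at infinity. Let $s(e)$ be the largest of the numbers $M, M^2, \ldots$ not exceeding $\max\{M, \tau(e)/g_0\}$. Then $s$ is nonincreasing, equals $M$ for large $e$, and
\begin{equation} \label{stau}
\frac{\tau(e)}{Mg_0} \leq s(e) \leq M\tau(e).
\end{equation}

\smallskip
{\it Step 2: the tower.} We construct covers $X = X_l \ra \cdots \ra X_1 \ra X_0$, each a very general cover as in Proposition \ref{covers}. Let $\sigma_0$ be the maximum of $s$. If $X_j$ has genus $g_j$, we define its {\it weight} and its {\it level} by
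$$
\sigma_j = \frac{\sigma_0}{\deg(X_j \ra X_0)}, \qquad t_j = \sigma_j(g_j-1).
$$
Each cover multiplies the level by $1+\beta \geq 1+c\eta$, whatever its degree. Note that $t_0 \leq \max\{a_1, Mg_0\}$. For $k \geq 0$ put $u_k = (1+\eta)^k t_0$ and $s_k = s(u_k)$, and put $s_{-1} = \sigma_0$.

The construction proceeds in stages $k = 0,1,\ldots$, in such a way that
\begin{equation} \label{stage}
\mbox{after stage $k$ the top curve has weight $s_k$ and level at most $u_{k+1}$.}
\end{equation}
At the start of stage $k$ the top curve has weight $s_{k-1}$ and level at most $u_k$. If $s_k = s_{k-1}$ we do nothing. Otherwise, as long as the current level $t$ is at most $u_k$, we apply Proposition \ref{covers} with $b = \max\{\eta, u_k/t - 1\}$. The new level is at most $(1+b)t \leq u_{k+1}$. After the first such step it is at least $cu_k$, so it exceeds $u_k$ after at most $w$ steps.

Since $\beta$ does not depend on the degree, we know whether a step is the last of its stage before choosing its degree. We give all other steps degree $n_0$, and the last one the degree which makes the weight equal to $s_k$. This degree is a multiple of $n_0$, because $s_{k-1}/s_k$ is a positive power of $M = n_0^w$.

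Only finitely many stages are nontrivial, and after them the weight is $M$. We finish with one more cover, of degree $M$, with $b = \eta$. Then $\sigma_l = 1$, so that $\sigma_j = \deg(X \ra X_j)$ for all $j$.

We claim that
\begin{equation} \label{weight}
t_j \leq u_k \quad \mbox{implies} \quad \sigma_j \geq s_{k-1}/M.
\end{equation}
This is clear for curves constructed before stage $k$. The first nontrivial stage $k' \geq k$, if there is one, starts from weight $s_{k-1}$. Its curves other than the last have weight at least $s_{k-1}/M$, while the last one and all later curves have level greater than $u_k$. If there is no such stage, the only remaining curve is $X_l$, of weight $1 = s_{k-1}/M$.

\smallskip
{\it Step 3: the upper bound.} Let $e = a_{Cr}$. Then $e \geq \max\{a_1, C\} \geq t_0$, so $u_k \leq e < u_{k+1}$ for some $k \geq 0$. Also $x(e) \geq Cr$. Let $X_j$ be the top curve after stage $k+1$. By \eqref{stage} and \eqref{stau},
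$$
t_j \leq (1+\eta)^2 e, \qquad \sigma_j \leq s(e) \leq \frac{Me}{Cr}.
$$
Pulling back a nonspecial series from $X_j$ gives
$$
d_r(X) \leq \sigma_j(g_j + r) = t_j + \sigma_j(r+1) \leq \Bigl((1+\eta)^2 + \frac{2M}{C}\Bigr)e \leq (1+\varepsilon)e.
$$

\smallskip
{\it Step 4: the lower bound.} We may assume $r \geq C$. Let $L$ compute $e = d_r(X)$, and put $V = H^0(L)$ and $e' = e/(1-2\eta)$. Let $j$ be the largest index with $t_j < e'$, or $j = 0$ if there is none. For each $i$ let $E_i$ be the subsheaf generated by $V$ in the direct image of $L$ on $X_i$. Its rank is the dimension of the span of $V$ over $\CC(X_i)$, and $\mu_{\max}(E_i) \leq e/\sigma_i$ by \eqref{slopes}. We show that $\rk E_j < \rho$ by descending the tower.

The cover $X_i \ra X_{i-1}$ has
$$
B = \frac{2\beta}{1+\beta}(g_i-1) \geq 2\gamma(g_i-1)
$$
branch points. As long as $t_i \geq e/\gamma$, we have $e/\sigma_i \leq \gamma(g_i-1)$. So by Lemma \ref{pencil} the bundle $L$ descends to $X_{i-1}$ together with all its sections, and $\rk E_{i-1} = 1$.

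The remaining indices $i > j$ satisfy $e' \leq t_i < e/\gamma$. By the choice of $m$ there are at most $m$ of them. For each of them
$$
\mu_{\max}(E_i) \leq (1-2\eta)(g_i-1).
$$
As $\gamma < \eta$, Theorem \ref{bn} gives $\min\{\rk E_{i-1}, \rho\} \leq \rk E_i/\eta$. Since $\eta^{-m} < \rho$, induction yields $\rk E_j \leq \eta^{-m} < \rho$.

Let $k \geq 0$ be minimal with $u_k \geq e'$. Then $t_j \leq u_k$ and $s_{k-1} \geq s(e')$. By \eqref{weight} and \eqref{stau} we get $\sigma_j \geq \tau(e')/(M^2g_0)$. Now $V \subset H^0(E_j)$, so \eqref{trivial} gives
$$
r+1 \leq \rho\Bigl(\frac{e}{\sigma_j} + 1\Bigr) \leq \rho M^2 g_0\, x(e') + \rho.
$$
Since $r \geq C \geq 2\rho M^2g_0$, it follows that $x(e') \geq r/C$. This implies $a_{\lfloor r/C \rfloor} \leq e'$, and hence $d_r(X) \geq (1-\varepsilon)a_{\lfloor r/C \rfloor}$.
\end{proof}

For slowly growing sequences the constant $C$ disappears.

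\begin{cor}
Let $\varphi(r)$, $r \geq 1$, be positive and nondecreasing, with $\varphi(r)/r$ nonincreasing and $\varphi(2r)/\varphi(r) \ra 1$. For every $\varepsilon > 0$ there is an $r_0$ such that, for every $N$ and every sufficiently large real number $A$, some curve satisfies
$$
\Bigl|\frac{d_r}{A\varphi(r)} - 1\Bigr| \leq \varepsilon \qquad \mbox{for } r_0 \leq r \leq N.
$$
\end{cor}

\begin{proof}
The sequence $a_r = \max\{A\varphi(r), r\}$ is admissible. Apply Theorem \ref{main} with $\varepsilon/3$, assuming $\varepsilon < 1$. For large $A$ we have $a_r = A\varphi(r)$ for $r \leq CN$. Moreover $\varphi(Cr)/\varphi(r)$ and $\varphi(\lfloor r/C \rfloor)/\varphi(r)$ tend to $1$.
\end{proof}

\begin{rem} \label{sharp}
(i) Theorem \ref{main} is false for $\varepsilon = 0$. For $a_r = \max\{A,r\}$ with $A$ large it would give $d_C = d_{C+1} = A$.

(ii) For small $\varepsilon$ it is false with $C = 1$. Let a series computing $d_3$ map $X$ onto a space curve of degree $e$. If $e \leq 5$, this curve has geometric genus at most $e-3$, so $d_1 \leq \frac{e-2}{e}d_3 \leq \frac35 d_3$. If $e \geq 6$, then $d_8 \leq 2d_3$ by \eqref{cast}. Hence no gonality sequence is within ten percent of an admissible sequence beginning with $3A, 3A, 3A, 4A, \ldots, 8A$.
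\end{rem}

The obstruction in (i) only reflects the fact that gonality sequences increase strictly. This suggests the following question.

\begin{qu}
Is there an absolute constant $C$ such that every strictly increasing admissible sequence of integers satisfies $a_{\lfloor r/C \rfloor} \leq d_r(X) \leq a_{Cr}$ for some curve $X$ and all $r$?
\end{qu}

\begin{thebibliography}{99}
\bibitem{ac} E. Arbarello, M. Cornalba:
\emph{Footnotes to a paper of Beniamino Segre}.
Math. Ann. 256 (1981), 341--362.
\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris:
\emph{Geometry of Algebraic Curves I}.
Grundlehren math. Wiss. 267, Springer (1985).
\bibitem{ba} E. Ballico:
\emph{On the gonality sequence of smooth curves: normalizations of singular curves in a quadric surface}.
arXiv:1303.0097.
\bibitem{bb} V. Beorchia, M. Brundu:
\emph{On the slope inequalities for extremal curves}.
arXiv:2205.13318.
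\bibitem{bi} C. J. Bishop:
\emph{True trees are dense}.
Invent. Math. 197 (2014), 433--452.
\bibitem{dw} D. L. DeGeorge, N. R. Wallach:
\emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}.
Ann. of Math. 107 (1978), 133--150.
\bibitem{do} S. K. Donaldson:
\emph{A new proof of a theorem of Narasimhan and Seshadri}.
J. Differential Geom. 18 (1983), 269--277.
\bibitem{fjko} A. Fessler, D. Jensen, E. Kelsey, N. Owen:
\emph{On the semigroup of graph gonality sequences}.
Australas. J. Combin. 88 (2024), 343--361.
\bibitem{gh} P. Griffiths, J. Harris:
\emph{Algebraic geometry and local differential geometry}.
Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.
\bibitem{jr} D. Jensen, D. Ranganathan:
\emph{Brill--Noether theory for curves of a fixed gonality}.
Forum Math. Pi 9 (2021), e1.
\bibitem{km} T. Kato, G. Martens:
\emph{Algebraic curves violating the slope inequalities}.
Osaka J. Math. 52 (2015), 423--437.
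\bibitem{lm} H. Lange, G. Martens:
\emph{On the gonality sequence of an algebraic curve}.
Manuscripta Math. 137 (2012), 457--473; arXiv:1007.2542.
\bibitem{ln} H. Lange, P. E. Newstead:
\emph{Clifford indices for vector bundles on curves}.
arXiv:0811.4680.
\bibitem{pf} N. Pflueger:
\emph{Brill--Noether varieties of $k$-gonal curves}.
Adv. Math. 312 (2017), 46--63.
\bibitem{re} I. Reider:
\emph{Some applications of Bogomolov's theorem}.
In: Problems in the theory of surfaces and their classification. Symposia Mathematica 32, Acad. Press (1991), 376--410.
\bibitem{vs} V. A. Voevodsky, G. B. Shabat:
\emph{Equilateral triangulations of Riemann surfaces, and curves over algebraic number fields}.
Soviet Math. Dokl. 39 (1989), 38--41.
\bibitem{wo} S. Wolpert:
\emph{The length spectra as moduli for compact Riemann surfaces}.
Ann. of Math. 109 (1979), 323--351.
\end{thebibliography}
\end{document}
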